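\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\bS}{\partial\Sigma}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Graph}{Graph}

\title[The genus bounds the boundary graph]{The genus bounds the boundary graph of\\ a free boundary minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

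\begin{document}

\begin{abstract}
The boundary of an embedded free boundary minimal surface of genus $g$ in the unit three-ball cuts the sphere into regions. We prove that at most $C(g+1)$ of them are not discs, where $C$ is a universal constant. Consequently, after the leaves are removed, only finitely many boundary graphs occur in each genus, and almost every tree with $b$ edges requires genus of order at least $b$. This addresses the fixed genus part of a question of Chu and Franz. The proof rests on a conformal metric whose total absolute curvature is controlled by the genus alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $B^3\subset\R^3$ be the closed unit ball and let $S^2$ be its boundary. Throughout the paper, a \emph{free boundary minimal surface} is a smooth, compact, properly embedded minimal surface $\Sigma\subset B^3$ that is orthogonal to $S^2$ along $\bS=\Sigma\cap S^2$. Such a surface is connected by \cite[Lemma~2.4]{FL14}. Its \emph{boundary graph} $\Graph(\bS,S^2)$ is the tree with one vertex for each component of $S^2\setminus\bS$ and one edge for each component of $\bS$. The leaves correspond to the regions that are discs. We call the other vertices \emph{internal}.

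Building on work of Lawson \cite{Law70}, Frohman \cite{Fro92} and Choe--Fraser \cite{CF18}, Chu and Franz proved in \cite[Theorem~1.1]{CF24} that two free boundary minimal surfaces with equal genus and isomorphic boundary graphs are isotopic. To complete the isotopy classification one has to know which values these two invariants take. Accordingly, they asked which trees occur, and how the answer depends on the genus.

On the side of existence, Karpukhin--Kusner--McGrath--Stern \cite[Theorem~1.2]{KKMS24} realized every star in every genus. Surfaces with nested boundary curves and large genus were constructed for example by Kapouleas--Li \cite{KL21} and Kapouleas--McGrath \cite{KM23}. The known obstructions concern genus zero. In that case the surface is a flat disc or a radial graph by \cite{KuM24,MZ23}, so its boundary graph is a star. For annuli much more is now known, since the critical catenoid is the only example (see \cite{PZ26}; this was proved independently by Chodosh and Gianocca). To our knowledge, no tree had been excluded in any positive genus.

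\subsection{Boundary graphs in fixed genus}
Our main result gives an obstruction in every genus.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the boundary graph of every free boundary minimal surface of genus $g$ in $B^3$ has at most $C(g+1)$ internal vertices.
\end{theorem}

The leaves cannot be included in the count, because of the stars mentioned above. For the same reason the surfaces of genus $g$ form a noncompact family, with unbounded total curvature and unbounded Morse index, and the compactness theorem of Fraser--Li \cite{FL14} does not apply to it.

\begin{corollary}\label{cor:trees}
There are universal constants $C,c>0$ for which the following holds.
\begin{enumerate}[\rm(i)]
\item The boundary graphs that occur in genus $g$ have diameter at most $C(g+1)$, and they are all obtained from a finite list of trees by attaching leaves.
\item Free boundary minimal surfaces with genus $g$ and $b$ boundary components fall into at most $(b+1)^{C(g+1)}$ isotopy classes.
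\item Among the isomorphism classes of trees with $b$ edges, the proportion that occur in some genus $g\le cb$ tends to zero exponentially fast as $b\to\infty$.
\end{enumerate}
\end{corollary}

The closest earlier result that we know concerns complete embedded minimal surfaces of finite total curvature in $\R^3$. Their ends are ordered by height, so the analogue of the boundary graph is a path. The Hoffman--Meeks conjecture predicts that there are at most $g+2$ ends, that is, at most $g+1$ internal vertices. Meeks--P\'erez--Ros \cite{MPR19} proved a bound by some function of $g$. Theorem~\ref{thm:main} is a free boundary counterpart of their theorem, with the linear growth of the conjecture.

\subsection{A curvature identity}
The starting point is a version of the Gauss--Bonnet formula in which the number of boundary components does not appear. Let $\nu$ be a unit normal to $\Sigma$, let $K$ be the Gauss curvature, and set
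\[
u=x\cdot\nu,\qquad \Gamma=\{u=0\}\setminus\bS .
\]
For a component $\gamma$ of $\bS$, let $D_\gamma\subset S^2$ be the closed disc of smaller area bounded by $\gamma$ (either one, in case of a tie). We call it the \emph{cap} of $\gamma$. Let $\kappa$ be the geodesic curvature of $\gamma$ in $S^2$, positive where $D_\gamma$ is convex, and put $\kappa^-=\max\{-\kappa,0\}$. We write $|\cdot|$ for both length and area.

\begin{theorem}\label{thm:identity}
Every free boundary minimal surface $\Sigma\subset B^3$ of genus $g$ satisfies
\[
\int_\Sigma\frac{(1-|x|^2)\,|K|}{(1+|u|)^2}+2\int_\Gamma|\nabla u|+2\int_{\bS}\kappa^-
=|\bS|+\sum_\gamma|D_\gamma|+4\pi(g-1)\le 36\pi(g+1).
\]
\end{theorem}

In particular, the genus bounds both $\int_\Sigma(1-|x|^2)|K|$ and the total concavity of $\bS$.

Theorem~\ref{thm:main} is only a necessary condition, and its constant comes from compactness arguments. We do not prove that linear growth is attained, and the identity above uses that the ball is round. This leaves the following problem.

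\begin{question*}
Are there free boundary minimal surfaces in $B^3$ of arbitrarily large genus $g$ with at least $cg$ internal vertices? Does Theorem~\ref{thm:main} hold in every compact three-manifold with nonnegative Ricci curvature and strictly convex boundary, with a constant depending on the manifold?
\end{question*}

\subsection{Key ideas of the proofs}
In Section~\ref{sec:prelim} we attach the caps to $\Sigma$ and obtain a closed surface $\hS$. After multiplying the metric of $\Sigma$ by $(1+|u|)^2$, the curvature created by a small convex boundary curve almost cancels. The model for this is the classical fact that $(1+\nu_3)^2$ times the metric of a minimal graph is flat, see \cite[\S5]{Oss86}. As a result $\hS$ carries a measure $\m$ of total mass at most $C(g+1)$, and balls of small mass have controlled geometry, however many boundary curves they contain. Let $\rho(x)$ be the radius of the largest such ball around $x$.

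Each boundary curve has a sign, and directly nested curves have opposite signs. In Section~\ref{sec:sign} we show that opposite signs cannot meet at a scale much smaller than $\rho$. At such scales, nested curves thus lie on different sheets of $\Sigma$. In Section~\ref{sec:thin} we insert stable surfaces between these sheets, using the barrier method of Meeks--Yau \cite{MY82}. We deduce that an almost convex curve which encloses another one has width at least comparable to $\rho$ somewhere.

Near such a curve, $\Sigma$ cannot be close to a cone at scale $\rho$ everywhere, and this is detected by the monotonicity formula. Applying the formula separately at each of the $C(g+1)$ places where $\m$ concentrates would give a quadratic bound. In Section~\ref{sec:cone} we apply it only once, with a centre that varies over $\hS$, and we control the changes of centre by Euler's formula for a cut locus. The count is completed in Section~\ref{sec:count}.

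\section{Geometric preliminaries}\label{sec:prelim}

All statements are immediate for a flat disc (where the integral over $\Gamma$ is read as zero), so we assume that $\Sigma$ is not flat. The letters $c,C$ denote positive universal constants, which may change from line to line. In compactness arguments we pass to subsequences freely and often omit the index of the sequence.

Let $h$ be the induced metric and let $S=d\nu$, so that $S^2=|K|\,\mathrm{Id}$. Then
\begin{equation}\label{eq:u}
\nabla u=Sx^\top,\qquad|\nabla u|^2=|K|(|x|^2-u^2),\qquad\Delta u=-2|K|u .
\end{equation}
The surface is real analytic up to the boundary \cite{Lew51}, and $K$ has finitely many zeros. So $\{u=0\}$ is a finite union of arcs, along which $\nabla u$ vanishes at finitely many points. On $\bS$ we have $u=0$, the outer conormal is $x$, and the geodesic curvature in $\Sigma$ is $1$.

The first Steklov eigenvalue of $\Sigma$ satisfies $\sigma_1\ge1/2$ by \cite[Corollary~3.2]{FL14} and $\sigma_1|\bS|\le8\pi(g+1)$ by \cite{Kok14}. Together with the divergence theorem and the isoperimetric inequality on the sphere, this gives
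\begin{equation}\label{eq:length}
2|\Sigma|=|\bS|\le16\pi(g+1),\qquad |D_\gamma|\le|\gamma| .
\end{equation}

\begin{definition}
Let $n$ be the inner unit normal of $D_\gamma$ along $\gamma$. The \emph{sign} $s(\gamma)\in\{\pm1\}$ is defined by $\nu=-s(\gamma)n$. We say that $\gamma$ is \emph{enclosing} if $D_\gamma$ contains another component of $\bS$.
\end{definition}

Since $\gamma''=-x+\kappa n$ and $S$ is traceless, we have $x\cdot Sx=\gamma''\cdot\nu=-s(\gamma)\kappa$. Therefore
\begin{equation}\label{eq:inner}
\text{the inner conormal derivative of $u$ along $\gamma$ equals } s(\gamma)\kappa .
\end{equation}

\begin{remark}\label{rmk:tree}
Suppose that a component $U$ of the complement of $\bS$ in the sphere lies in the cap of one of its boundary curves $\gamma$. If $\gamma'$ is another boundary curve of $U$, then $D_{\gamma'}$ is the side of $\gamma'$ that does not contain $U$. Since $\Sigma$ separates $B^3$, the normal $\nu$ points into $U$ along all of $\partial U$ or along none of it. Hence $s(\gamma')=-s(\gamma)$.

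It also follows that different curves $\gamma$ give different regions $U$. A tree has one more vertex than it has edges, so all regions but one arise in this way. Thus the number of internal vertices is at most one plus the number of enclosing curves.
\end{remark}

\subsection{The capped surface}
Let $\hS$ be the closed surface of genus $g$ obtained by gluing to $\Sigma$ a separate copy of $D_\gamma$ along each $\gamma$. Let $X\colon\hS\to B^3$ be the natural map. Different caps are disjoint in $\hS$, although their images may be nested. We extend $h$ to the caps as the round metric, we extend $u$ by zero, and we define
\[
\hat h=(1+|u|)^2h,\qquad
\lambda=\frac{(1-|x|^2)|K|}{(1+|u|)^2}\,dA|_\Sigma+2|\nabla u|\,ds|_\Gamma+2\kappa^-ds|_{\bS}.
\]
Extending the arclength of $\gamma$ holomorphically to both sides gives conformal coordinates across $\gamma$. So $\hS$ is a Riemann surface, and $h,\hat h$ are Lipschitz conformal metrics on it.

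\begin{proof}[Proof of Theorem~\ref{thm:identity}]
The curvature measure of $h$ is $K\,dA|_\Sigma+dA|_{\rm caps}+(1+\kappa)\,ds|_{\bS}$. By \eqref{eq:u} and \eqref{eq:inner}, in the sense of distributions on $\hS$,
\[
\Delta\log(1+|u|)=-|K|\Big(1-\frac{1-|x|^2}{(1+|u|)^2}\Big)dA|_\Sigma+2|\nabla u|\,ds|_\Gamma+|\kappa|\,ds|_{\bS}.
\]
Subtracting, we find that the curvature measure of $\hat h$ is
\begin{equation}\label{eq:omega}
\omega=dA|_{\rm caps}+ds|_{\bS}-\lambda .
\end{equation}
Its total mass is $4\pi(1-g)$, which is the identity. The inequality follows from \eqref{eq:length}.
\end{proof}

It is convenient to smooth $\hat h$. Write $\hat h=e^{2w}h_0$ with $h_0$ of constant curvature, and replace $w$ by $e^{t\Delta_{h_0}}w$ for a small $t>0$. This gives a real analytic metric $h_*$ with $\hat h/2\le h_*\le2\hat h$, whose curvature measure is $e^{t\Delta_{h_0}}\omega$. By \eqref{eq:omega}, the negative part $K_*^-$ of its curvature has integral at most $\lambda(\hS)$. Thus
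\begin{equation}\label{eq:mass}
\m:=\lambda+(K_*^-+1)\,dA_*\qquad\text{satisfies}\qquad \m(\hS)\le C(g+1).
\end{equation}
We denote by $d$ the distance of $h_*$ and by $B(x,r)\subset\hS$ its open balls. Note that $h/2\le h_*\le8h$, so $X$ is $2$-Lipschitz.

\subsection{Balls of small mass}

\begin{lemma}\label{lem:lower}
There is $c_0\in(0,1)$ such that every ball of radius $r\le1$ has $h_*$-area at least $c_0r^2$. If its centre $x$ lies in $\Sigma$, then also $|\Sigma\cap B(x,r)|\ge c_0r^2$.
\end{lemma}
\begin{proof}
Let $A(r)$ be the area of the intrinsic ball of $(\Sigma,h)$ with centre $x$, and let $\ell(r)$ be the length of $\bS$ inside it. As long as the ball misses $\bS$, the divergence theorem for the field $y-x$ gives $2A\le rA'$, so $A\ge\pi r^2$. If $x\in\bS$, then $(y-x)\cdot y=|y-x|^2/2$ on $\bS$, and the fields $y-x$ and $y$ give
\[
2A\le rA'+r^2\ell/2,\qquad\ell\le2A+A' .
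\]
Hence $(\log A)'\ge2/r-C$ and $A\ge cr^2$. Every ball $B(x,r)$ with $x\in\Sigma$ contains an intrinsic ball of radius $cr$ of one of these two kinds. If $x$ lies in a cap, $B(x,r)$ contains either such a ball or a spherical disc of radius $cr$.
\end{proof}

\begin{definition}
For $\eta\in(0,c_0)$, the \emph{scale} at $x\in\hS$ is $\rho(x)=\sup\{r:\m(B(x,r))\le\eta\}$.
\end{definition}

The function $\rho$ is $1$-Lipschitz. It is positive because $\m$ has no atoms, and $\rho\le1$ by Lemma~\ref{lem:lower}. We will fix $\eta$ in Proposition~\ref{prop:sign}. The constants in the rest of this section do not depend on it.

\begin{lemma}\label{lem:fiala}
For $r\le\rho(x)$, the ball $B(x,r)$ has area at most $Cr^2$. Every simple closed curve through $x$ of diameter $t\le c\rho(x)$ bounds a disc in $\hS$ of diameter at most $Ct$.
\end{lemma}
\begin{proof}
By Fiala's inequality (see \cite{Fia41} and \cite[Chapter~4]{SST03}), for almost every $r\le\rho(x)$ the $h_*$-length of $\partial B(x,r)$ is at most
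\[
\int_0^r\Big(2\pi\chi(B(x,s))-\int_{B(x,s)}K_*\,dA_*\Big)ds\le\int_0^r\big(2\pi\chi(B(x,s))+\eta\big)\,ds .
\]
Since $\chi\le1$, the area bound follows. Suppose that $Lt\le\rho(x)$ and that no ball $B(x,s)$ with $t<s<Lt$ is a disc. Then $\chi\le0$ for almost all these radii, and Lemma~\ref{lem:lower} gives $c_0L^2\le2\pi L+\eta L^2/2$. So $L\le4\pi/c_0$, which proves the second claim.
\end{proof}

For $p\in B^3\setminus\Sigma$ we consider on $\Sigma$ the functions
\[
a_p=|x-p|,\qquad a_p^*=\big(|x-p|^2+(1-|x|^2)(1-|p|^2)\big)^{1/2},\qquad f_p=\log a_p+\log a_p^* .
\]
Here $a_p^*=|p|\,\big|x-p/|p|^2\big|$ if $p\ne0$. Reflected poles of this kind appear in the monotonicity formula of \cite{Vol16}, see also \cite{Bre12}. Both logarithms are subharmonic on $\Sigma$, and direct computation gives
\begin{equation}\label{eq:fp}
\Delta f_p\ge\Delta\log a_p=\frac{2\,((x-p)\cdot\nu)^2}{|x-p|^4}\ \text{ on }\Sigma,\qquad x\cdot\nabla f_p=1\ \text{ on }\bS .
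\end{equation}
Using $\big|v/|v|^2-w/|w|^2\big|=|v-w|/(|v||w|)$, $a_p^*\ge a_p$ and $|p-q|\le a_p+a_q$, we also get
\begin{equation}\label{eq:fpq}
|\nabla f_p-\nabla f_q|\le\frac{2|p-q|}{a_pa_q}\le C|p-q|^{1/2}\big(a_p^{-3/2}+a_q^{-3/2}\big).
\end{equation}

\begin{lemma}\label{lem:integral}
For $x_0\in\hS$, $r\le\rho(x_0)/2$ and $p\in B^3$ we have
\[
|\bS\cap B(x_0,r)|\le Cr,\qquad\int_{\Sigma\cap B(x_0,r)}|x-p|^{-3/2}\le Cr^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be a cutoff function equal to $1$ on $B(x_0,r)$, supported in $B(x_0,2r)$, with $|\nabla\zeta|\le C/r$. By Lemma~\ref{lem:fiala}, $\int_{\bS}\zeta=\int_\Sigma(2\zeta+x\cdot\nabla\zeta)\le Cr$.

For the second estimate we may assume that $|X(x_0)-p|\le10r$, since otherwise the area bound suffices. By Fatou's lemma we may also assume $p\notin\Sigma$. Set $v=a_p^{1/2}+(a_p^*)^{1/2}$ if $B(x_0,2r)$ meets $\bS$, and $v=a_p^{1/2}$ otherwise. On the support of $\zeta$ we have $v\le Cr^{1/2}$, and $x\cdot\nabla v=v/4$ along $\bS$. Each summand of $v$ has subharmonic logarithm, so $|\nabla v|^2\le v\Delta v$. Therefore
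\[
\int_\Sigma\zeta^2\Delta v=\frac14\int_{\bS}\zeta^2v-2\int_\Sigma\zeta\nabla\zeta\cdot\nabla v\le Cr^{3/2}+\frac12\int_\Sigma\zeta^2\Delta v+2\int_\Sigma v|\nabla\zeta|^2 .
\]
The last integral is at most $Cr^{1/2}$, and $\Delta v\ge a_p^{-3/2}/4$.
\end{proof}

\begin{lemma}\label{lem:chord}
A path in $\Sigma$ that starts at $x$ and has Euclidean diameter at most $s\le c\rho(x)$ stays in $B(x,Cs)$.
\end{lemma}
\begin{proof}
Suppose that it reaches distance $Ls$ from $x$, where $L\ge2$ and $4Ls\le\rho(x)$. Then $B(x,2Ls)$ contains at least $L/2$ disjoint balls of radius $s$ centred on the path. Their images lie within Euclidean distance $3s$ of $x$. Lemmas~\ref{lem:lower} and~\ref{lem:integral} with $p=x$ give $Ls^{1/2}\le C(Ls)^{1/2}$, so $L\le C$.
\end{proof}

\section{Curves of opposite sign are far apart}\label{sec:sign}

Let $P_+$ and $P_-\subset\hS$ be the unions of the caps of the curves with sign $+1$ and $-1$, respectively.

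\begin{proposition}\label{prop:sign}
There are universal constants $\eta\in(0,c_0)$ and $c>0$ such that
\[
\delta(x):=d(x,P_+)+d(x,P_-)\ge c\rho(x)\qquad\text{for all }x\in\hS .
\]
\end{proposition}
\begin{proof}
Otherwise there are surfaces $\Sigma_n$, numbers $\eta_n\to0$ and points $x_n$ with $\m(B(x_n,n\delta(x_n)))\le\eta_n$. Put $R_n=n/100$. If $\delta<0.9\,\delta(x_n)$ at some point of $B(x_n,R_n\delta(x_n))$, we move $x_n$ to that point and repeat. The process stops because $\delta$ has a positive minimum, and the total displacement is bounded by a geometric series. So we may assume that
\[
\delta\ge0.9\,\delta(x_n)\ \text{ on }B(x_n,R_n\delta(x_n)),\qquad\m\big(B(x_n,R_n\delta(x_n))\big)\le\eta_n .
\]
By Lemma~\ref{lem:lower}, $\delta(x_n)\to0$. We rescale all distances so that $\delta(x_n)=1$, but we leave the function $u$ and the measure $\lambda$ unchanged. After rigid motions the ambient balls converge to the half-space $\{x_3\ge0\}$, and $u=-\nu_3+o(1)$ at bounded distance from $x_n$.

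Let $\sigma\colon[0,1]\to\hS$ be a unit speed path from $P_+$ to $P_-$ through $x_n$. Since $\delta\ge0.9$ along it,
\begin{equation}\label{eq:sigma}
d(\sigma(t),P_+)\ge t-0.1,\qquad d(\sigma(t),P_-)\ge0.9-t .
\end{equation}
In particular, $q=\sigma(1/2)$ has distance at least $0.4$ from all caps.

\smallskip\noindent\emph{Step 1. The curvature is uniformly bounded at points of $\Sigma$ that stay at bounded distance from $x_n$ and at a definite distance from $\bS$.}
If not, the usual blow-up at points of almost maximal weighted curvature produces a complete nonflat minimal surface in $\R^3$, and $u$ converges in $C^1_{\rm loc}$ to $-\nu_3$. By Osserman's theorem \cite[\S8]{Oss86} the Gauss image is dense, so $\nu_3$ changes sign and has a regular zero. The measure $|\nabla u|\,ds|_\Gamma$ is scale invariant, so it has a definite mass near this zero. This contradicts $\eta_n\to0$.

\smallskip\noindent\emph{Step 2. The function $u$ tends to zero uniformly on $B(q,1/10)$.}
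Suppose not. Reversing $\nu$ changes the sign of $u$ and exchanges $P_+$ with $P_-$. So by Step~1 we may assume that $u\ge\theta>0$ on a ball $B_0\subset B(q,1/9)$, where $\theta$ and the radius of $B_0$ do not depend on $n$. Let $f=\max\{u,0\}$, and let $N_r$ be the $r$-neighbourhood of $\sigma([1/2,1])$. By \eqref{eq:sigma}, $N_{0.3}$ misses $P_+$. Hence \eqref{eq:u} and \eqref{eq:inner} give
\begin{equation}\label{eq:super}
\Delta f\le|\nabla u|\,ds|_{\partial\{f>0\}}\le\lambda\qquad\text{on }N_{0.3}.
\end{equation}

Let $Y$ be the component of $\{f=0\}$ that contains the cap through $\sigma(1)$. We claim that $Y$ is not contained in $B(\sigma(1),1/10)$. Otherwise $\partial Y$ contains a closed curve on which $u=0$ and whose unit tangent is $T=\nu\times\nabla u/|\nabla u|$, except at finitely many points. Since $S$ anticommutes with $\nu\times\cdot$, along this curve \eqref{eq:u} gives
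\[
d\nu(T)=|\nabla u|\,\frac{x\times\nu}{|x|^2}
\]
in the original coordinates. Here $x$ is orthogonal to $\nu$ and is within $o(1)$ of a fixed unit vector. So the angle of $\nu$ around that vector increases at the rate $(1+o(1))|\nabla u|$. Its total increase is a positive multiple of $2\pi$. By \eqref{eq:super} we get $\eta_n\ge\pi$ for large $n$, which proves the claim. Let $Y'\subset Y$ be a continuum in the closure of $B(\sigma(1),1/10)$ that joins the centre to the boundary.

Next, let $s\in(0,\theta)$ be a regular value of $f$, so that $\{f=s\}$ is a finite union of simple closed curves. We claim that its length $\ell$ in $N_{0.2}$ is at least some $\ell_0>0$ independent of $n$ and $s$. Consider the connected set $\overline{B(q,1/9)}\cup\sigma([1/2,1])\cup Y'$. If $\ell$ is small, all the curves meeting this set lie in $N_{0.2}$. By Lemma~\ref{lem:fiala} they bound discs whose diameters add up to at most $C\ell$. These discs cover neither $B_0$ nor $Y'$. An uncovered point of $B_0$ can then be joined to an uncovered point of $Y'$ by a path that crosses $\{f=s\}$ an even number of times. This is impossible, since $f>s$ at one end and $f=0$ at the other.

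Now set $v=\log(f+\eta_n)$. Let $\zeta$ be a cutoff function equal to $1$ on $N_{0.2}$ and supported in $N_{0.3}$. Testing \eqref{eq:super} with $\zeta^2/(f+\eta_n)$ and using Lemma~\ref{lem:fiala}, we obtain
\[
\int\zeta^2|\nabla v|^2\le4\int|\nabla\zeta|^2+\frac{2\lambda(N_{0.3})}{\eta_n}\le C .
\]
Thus $\int_{N_{0.2}}|\nabla v|\le C$. By the coarea formula, however, this integral is at least $c\ell_0\int_0^\theta(s+\eta_n)^{-1}ds$, which tends to infinity.

\smallskip\noindent\emph{Step 3. Conclusion.}
The limit surface near $q$ has $\nu_3\equiv0$, so it is a piece of a vertical plane. Let $\Pi$ be the part of this plane where $x_3>0$. Points of definite height are at a definite distance from $\bS$. So Step~1 and unique continuation give maps $F_n$ into $\Sigma_n$, defined on an exhaustion of $\Pi$, which parametrize the sheet through $q$ and converge smoothly to the inclusion. The functions $\delta_\pm=\lim d(F_n(\cdot),P_\pm)$ are $C$-Lipschitz. They extend to $\overline\Pi$ and satisfy $\delta_++\delta_-\ge0.9$.

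Around a point of the sheet at distance $\tau$ from $\bS$, the limit contains a flat vertical disc of radius $c\tau$. This disc lies in $\{x_3\ge0\}$, so the point has height at least $c\tau$. Therefore $\min\{\delta_+,\delta_-\}=0$ on the line $\partial\Pi$. Since the line is connected, we may assume by symmetry that $\delta_+=0$ and $\delta_-\ge0.9$ on all of it.

Fix a small $\tau>0$, and follow $\sigma$ from $q$ towards $P_-$ until it first reaches distance $\tau$ from $P_-$. By \eqref{eq:sigma} this arc stays at distance at least $\tau$ from $\bS$. It is therefore covered by a chain of the flat discs above, and remains in the sheet parametrized by $F_n$. Its endpoint gives a point of $\Pi$ with $\delta_-=\tau$ and $x_3\le2\tau$. So $\delta_-\le C\tau$ somewhere on $\partial\Pi$, a contradiction for small $\tau$.
\end{proof}

From now on $\eta$ is the constant of Proposition~\ref{prop:sign}.

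\section{Enclosing curves are not thin}\label{sec:thin}

We call a component $\gamma$ of $\bS$ an \emph{$\varepsilon$-oval} if $|\gamma|+\int_\gamma\kappa^-\le\varepsilon$. By Theorem~\ref{thm:identity} and \eqref{eq:length}, all but $C(g+1)/\varepsilon$ components are $\varepsilon$-ovals. For small $\varepsilon$ we regard $D_\gamma$ as a planar domain by central projection. This map is almost isometric, preserves geodesics, and multiplies $\kappa\,ds$ by a bounded positive factor.

\begin{lemma}\label{lem:oval}
Let $\gamma$ be an $\varepsilon$-oval, with $\varepsilon$ small.
\begin{enumerate}[\rm(a)]
\item The shortest path in $D_\gamma$ between two points $y,y'$ has total curvature at most $C\varepsilon$. In particular $d(y,y')\le C|y-y'|$ on the cap $D_\gamma\subset\hS$.
\item Suppose that $D_\gamma$ contains the disc with centre $x$ and radius $w$. Let $y\in D_\gamma$ satisfy $|x-y|\le Lw$, where $L\ge1$ and $\varepsilon\le c/L$. Then for $0<t\le1$ the cap contains the disc with centre $y+t(x-y)$ and radius $tw/4$.
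\item Let $\Omega$ be a local Hausdorff limit of rescaled caps of $\varepsilon_n$-ovals, where $\varepsilon_n\to0$. Then $\Omega$ is convex, and compact subsets of its interior eventually lie in the interior of the caps. If $\Omega$ has interior points, every local weak limit of the length measures of the ovals is at least $c\,ds|_{\partial\Omega}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A shortest path is $C^{1,1}$ and bends only where it follows a concave part of $\gamma$. This gives (a). Seen from either endpoint, the path stays within an angle $C\varepsilon$ of the straight segment. Since $D_\gamma$ is simply connected, it contains the region enclosed by any triangle of shortest paths.

Part (b) is clear if $|x-y|\le w$. Otherwise we use the triangle whose vertices are $y$ and the ends of the diameter of the disc perpendicular to $x-y$. In (c), shortest paths converge to segments, and each interior point of $\Omega$ is surrounded by a triangle of them. Finally, each short segment from the interior of $\Omega$ to its exterior eventually crosses the oval, which gives the lower bound for the length.
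\end{proof}

We also need the following form of the barrier construction of \cite{MY82}.

\begin{lemma}\label{lem:barrier}
Let $O$ be the intersection of $B^3$ with an open Euclidean ball. Let $M,N$ be disjoint unions of components of $\Sigma\cap O$. Then every path in $O$ from $M$ to $N$ meets a connected, two-sided, stable minimal surface $\Lambda$, properly embedded in $O$ with free boundary on the sphere, which is either disjoint from $M\cup N$ or a component of it.
\end{lemma}
\begin{proof}
Pass to a subpath from $M$ to $N$ whose interior lies in one component $W$ of $O\setminus(M\cup N)$. Each component of $M\cup N$ separates $O$. So $O\setminus\overline W$ is the disjoint union of a part $O_M$ behind $M$ and a part $O_N$ behind $N$. Minimize the perimeter in the interior of $O$ among all sets $E$ with $O_M\subset E\subset O\setminus O_N$.

A neighbourhood of an interior point of $\Sigma$ is foliated by translates of $\Sigma$, and a neighbourhood of a boundary point is foliated by rotated copies. The unit normal of the foliation is divergence free and tangent to the sphere. Hence, for competitors that agree with $E$ outside a small ball, adding $O_M$ and removing $O_N$ does not increase the perimeter. So $E$ is locally minimizing without constraints, and $\partial E$ is a smooth minimal surface with free boundary \cite{Gru87}. By the strong maximum principle, each of its components is disjoint from the obstacles or is a component of them. It is stable in both cases, since variations to one side suffice to test stability. The subpath meets $\partial E$.
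\end{proof}

\begin{proposition}\label{prop:fat}
There is a universal $\varepsilon_0>0$ such that the cap of every enclosing $\varepsilon_0$-oval $\gamma$ contains a disc, of some radius $w$, that touches $\gamma$ at a point $y_0$ with $\rho(y_0)\le Cw$.
\end{proposition}
\begin{proof}
Let $E$ be the union of the components of $\bS$ in the interior of $D_\gamma$. Fix $o\in E$ and let $y\in E$ be farthest from $o$. Then $y$ lies on an outermost curve of $E$, which has sign $-s(\gamma)$ by Remark~\ref{rmk:tree}. Let $\hat y$ be the point of the cap $D_\gamma\subset\hS$ with $X(\hat y)=y$. Put $r=c_1\rho(\hat y)$ and $O=B^3\cap\{|x-y|<r\}$.

Let $M$ be the component of $\Sigma\cap O$ through $y$, and let $N$ be the union of the components that meet $\gamma$. If the universal constant $c_1$ is small, then $N\subset B(\hat y,Cr)$ by Lemmas~\ref{lem:oval}(a) and~\ref{lem:chord}, and Proposition~\ref{prop:sign} shows that $N$ meets no curve of sign $-s(\gamma)$. Hence $M\cap N=\emptyset$.

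It suffices to find a disc of radius $cr$ in $D_\gamma$ with centre in $O$, since we can then enlarge it until it touches $\gamma$. Suppose that this fails along a sequence with $\varepsilon_0,c\to0$. Translate $y$ to the origin and rescale by $1/r$. The caps converge to a convex set with empty interior, which lies in a line $\ell$. Consider the maximal segment $[y_1,y_2]\subset D_\gamma$ through $y$ perpendicular to $\ell$. Its endpoints lie on $\gamma$ and converge to the origin.

\smallskip\noindent\emph{Step 1. Near $y$, the surface $M$ lies in a thin slab.}
By Lemma~\ref{lem:barrier}, a stable surface passes through a point of $[y,y_j]$ for $j=1,2$. Properly embedded stable surfaces with free boundary satisfy curvature estimates up to the free boundary, with no assumption on the area, see \cite[Theorem~1.2 and the discussion after it]{GLZ20}. So near this point the surface contains a graph $\Lambda_j$, with uniform bounds, over a half-disc of fixed radius.

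The free boundary of $\Lambda_j$ cannot cross $\gamma$, so it lies in $D_\gamma$. In the original scale this gives $r\le C\diam D_\gamma\to0$, so the rescaled ambient balls converge to a half-space $\{x_3\ge0\}$. We take $\ell$ as the $x_2$-axis. The limit of $\Lambda_j$ is orthogonal to $\{x_3=0\}$ along a segment of $\ell$. By uniqueness for the Cauchy problem, it lies in the plane $\{x_1=0\}$.

Let $O'$ be a sufficiently small fixed ball around the origin, and let $M'$ be the component of $M\cap O'$ through $y$. Since $M'$ crosses neither $\Lambda_1$ nor $\Lambda_2$, it lies weakly between them. So its Hausdorff limit $M_\infty$ is contained in $\{x_1=0,\ x_3\ge0\}$.

The free boundary $\partial M'$ lies between the free boundaries of $\Lambda_1$ and $\Lambda_2$. The ends of these two arcs can be joined by short paths in $D_\gamma$, by Lemma~\ref{lem:oval}(a). As $D_\gamma$ is simply connected, we get $\partial M'\subset D_\gamma$. Since $M$ misses $\gamma$, it follows that $\partial M'\subset E$.

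\smallskip\noindent\emph{Step 2. The limit of $\partial M'$ has points on both sides of the origin in $\ell$.}
Suppose instead that it lies in the ray $\ell^-=\ell\cap\{x_2\le0\}$. We first show that $M_\infty\cap O'\subset\ell^-$. The slit disc $(O'\cap\{x_1=0\})\setminus\ell^-$ is connected, and its lower half misses $M_\infty$. If it meets $M_\infty$, then it contains a closed disc, with some centre $q$, that touches $M_\infty$ at exactly one boundary point $z$. The function
\[
\psi(x)=|(0,x_2,x_3)-q|^{-1}+Lx_1^2
\]
has a strict local maximum on $M_\infty$ at $z$. So for large $n$ it has an interior local maximum on $M'$ near $z$. But for large $L$ its Hessian has positive trace on every plane near $z$, which contradicts the minimality of $M'$.

Now let $e$ be the unit vector tangent to the sphere at $y$ in the direction of $x_2$. Consider the function $(x\cdot e)/(r\,x\cdot y)$ of the original coordinates. It vanishes at $y$, and after rescaling it converges to $x_2$. Since $M_\infty\cap O'\subset\ell^-$, it has a local maximum on $M'$. At that point some nonzero linear function on $\R^3$ has a local maximum on $\Sigma$ with value $0$. A linear function is harmonic on $\Sigma$ and equals its own conormal derivative on $\bS$. By the strong maximum principle and the Hopf lemma it vanishes on an open subset of $\Sigma$. So $\Sigma$ is flat, a contradiction.

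\smallskip\noindent\emph{Step 3. Conclusion.}
By Step~2, the limit of $E$ has points on both sides of the origin in $\ell$. Since $\diam E\le2|y-o|$, the point $o$ stays away from the origin. By Lemma~\ref{lem:oval}(a), the direction from $y$ to $o$ converges to a direction of $\ell$. The points of $E$ on the opposite side are then farther from $o$ than $y$ is. This contradicts the choice of $y$.
\end{proof}

\section{Few balls are far from conical}\label{sec:cone}

We construct a finite set $Z\subset\hS$ of centres as follows. At each step we add a point $z$ that minimizes $\rho$ among the points for which $B(z,2\rho(z))$ is disjoint from the balls already chosen. Each of these balls has mass greater than $\eta$, so the process stops. For any $x$, the first chosen ball that meets $B(x,2\rho(x))$ has $\rho(z)\le\rho(x)$. Hence
\begin{equation}\label{eq:Z}
\#Z\le C(g+1),\qquad d(x,Z)\le4\rho(x)\quad\text{for all }x\in\hS .
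\end{equation}

We also fix a maximal family of points $x_i$ for which the balls $B(x_i,\rho_i/100)$ are disjoint, where $\rho_i=\rho(x_i)$. Write $tB_i=B(x_i,t\rho_i/20)$. The balls $\frac12B_i$ cover $\hS$, and the balls $6B_i$ have bounded overlap by Lemmas~\ref{lem:lower} and~\ref{lem:fiala}. We write $i\sim j$ if $2B_i$ meets $2B_j$, in which case $x_j\in5B_i$. We claim no bound on the number of these balls.

\begin{proposition}\label{prop:labels}
There is a map $\pi\colon\hS\to Z$ with $d(x,\pi(x))\le20\rho(x)$ for all $x$, such that the numbers $\beta_i=\max_{j\sim i}\big(d(\pi(x_i),\pi(x_j))/\rho_i\big)^{1/2}$ satisfy $\sum_i\beta_i\le C(g+1)$.
\end{proposition}
\begin{proof}
We may assume $\#Z\ge2$. By a \emph{ray} we mean a geodesic of $h_*$ that starts on $Z$ and is continued for as long as it minimizes the distance to $Z$. The endpoints of the rays form the cut locus $\mathcal C$. It consists of the points with two nearest centres and the points in the cut locus of their nearest centre. For an analytic metric, distance functions and cut loci of points are subanalytic \cite{Buc77,Tam81}. So $\mathcal C$ is a finite graph.

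The complement of $\mathcal C$ consists of one open disc around each centre, swept out by its rays. In particular $\mathcal C$ is connected and $\chi(\mathcal C)=2-2g-\#Z$. We repeatedly delete the edges that have a free end, and then forget the vertices of degree two (keeping one if only a circle is left). By Euler's formula the resulting graph $\mathcal C_0$ has at most $3(\#Z+2g)$ edges, and its faces are still discs.

For each corner of each face of $\mathcal C_0$, choose one ray that ends at that corner. The chosen rays cut the faces into open sectors, one for each side of each edge. Each sector is swept out by an interval of rays. For an open edge $e$, let $Q_e$ be the union of $e$ and its two sectors. The sets $Q_e$ are disjoint open discs, and they cover the complement of the chosen rays.

\smallskip\noindent\emph{Definition of $\pi$.}
Let $z_e,z_e'$ be the centres of the two sectors of $Q_e$, and set $t_e=d(z_e,z_e')/4$. If $t_e=0$, we put $\pi=z_e$ on $Q_e$. Otherwise, let $F_e$ be the part of the sector of $z_e'$ where $d(\cdot,Z)\le t_e$. This set is connected. It is closed in $Q_e$, because $d(\cdot,Z)\ge2t_e$ on $e$. Let $G_e$ be the component of $Q_e\setminus F_e$ that contains $e$, and put
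\[
\pi=z_e\ \text{ on }G_e,\qquad\pi=z_e'\ \text{ on }Q_e\setminus G_e .
\]
On a chosen ray we let $\pi$ be its starting point, making an arbitrary choice at the vertices. In all cases $d(x,\pi(x))\le5d(x,Z)\le20\rho(x)$.

\smallskip\noindent\emph{The jumps of $\pi$.}
For $t_e>0$, let $\alpha_e$ be the boundary of $G_e$ in $Q_e$. It is connected, because $Q_e$ is a disc and both $G_e$ and $Q_e\setminus G_e$ are connected. It lies in the level set $d(\cdot,Z)=t_e$. In polar coordinates $h_*=dt^2+J^2d\theta^2$, and the Jacobi equation gives $J(t)\le t\,(1+\int_0^tK_*^-J)$ along each ray. If $\theta_e$ is the angle of the sector at $z_e'$, we obtain
\begin{equation}\label{eq:alpha}
\operatorname{length}(\alpha_e)\le t_e\big(\theta_e+\m(Q_e)\big).
\end{equation}

Let $J_e$ be the union of $\alpha_e$ with the parts of the two rays bounding that sector on which $d(\cdot,Z)\ge t_e$. Near any point $x$, the values of $\pi$ are linked to each other through the pairs $\{z_e,z_e'\}$ with $x\in J_e$. At a vertex of $\mathcal C_0$, this holds because consecutive edges share a centre. Since $5B_i$ is connected, any two values of $\pi$ on it are joined by a chain of distinct pairs $\{z_e,z_e'\}$ with $J_e\cap5B_i\ne\emptyset$. Therefore
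\begin{equation}\label{eq:beta}
\sum_i\beta_i\le2\sum_e\ \sum_{i:\,5B_i\cap J_e\neq\emptyset}(t_e/\rho_i)^{1/2}.
\end{equation}

By \eqref{eq:Z}, every index in the inner sum has $\rho_i\ge ct_e$. A connected set of length $\ell$ can be covered by $C(1+\ell/r)$ balls of radius $r/20$. By the bounded overlap, it therefore meets at most $C(1+\ell/r)$ of the balls $5B_i$ with $\rho_i\ge r$. So by \eqref{eq:alpha} the balls that meet $\alpha_e$ contribute at most $C(1+\theta_e+\m(Q_e))$ to the inner sum.

By \eqref{eq:Z} again, a ball $5B_i$ with $2^k\le\rho_i<2^{k+1}$ can meet a ray only in an initial portion of length $C2^k$. So for each $k$ at most $C$ such balls meet a given ray. The two rays thus contribute at most $C\sum_{2^k\ge ct_e}(t_e/2^k)^{1/2}\le C$.

Finally, $\sum_e\theta_e$ is at most the total angle at all the centres, so it is bounded by $C\,\#Z$. Also $\sum_e\m(Q_e)\le\m(\hS)$. The claim follows from \eqref{eq:beta}, \eqref{eq:mass} and \eqref{eq:Z}.
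\end{proof}

For $z\in Z$, consider the point $X(z)/\max\{|X(z)|,1/2\}$. We move it slightly to a point $p_z\in B^3\setminus\Sigma$, keeping it on the sphere if $|X(z)|\ge1/2$. We take the displacements smaller than $\min\rho$, and so small that $|p_z-p_{z'}|\le Cd(z,z')$ for all $z,z'\in Z$. Set
\[
p_i=p_{\pi(x_i)},\qquad e_i=\int_{\Sigma\cap B_i}\Delta f_{p_i}\ge0 .
\]
By \eqref{eq:fp}, the number $e_i$ measures how far $\Sigma\cap B_i$ is from a cone with vertex $p_i$.

\begin{proposition}\label{prop:excess}
We have $\sum_i(e_i+\beta_i)\le C(g+1)$.
\end{proposition}
\begin{proof}
Let $\varphi_i\ge0$ be a Lipschitz partition of unity with $\varphi_i\ge c$ on $B_i$, $\varphi_i=0$ outside $2B_i$, and $|\nabla\varphi_i|\le C/\rho_i$. We integrate by parts, using \eqref{eq:fp} and $\sum_i\nabla\varphi_i=0$, and find
\[
c\sum_ie_i\le\sum_i\int_\Sigma\varphi_i\Delta f_{p_i}=|\bS|-\sum_i\sum_{j\sim i}\int_\Sigma\varphi_j\nabla\varphi_i\cdot\nabla(f_{p_i}-f_{p_j}).
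\]
By \eqref{eq:fpq} and Lemma~\ref{lem:integral}, each of the last integrals is bounded in absolute value by $C\rho_i^{-1}|p_i-p_j|^{1/2}\rho_i^{1/2}\le C\beta_i$. Each $i$ has boundedly many neighbours. We conclude by \eqref{eq:length} and Proposition~\ref{prop:labels}.
\end{proof}

\section{Enclosing curves are few}\label{sec:count}

\begin{proposition}\label{prop:charge}
There is a universal $\varepsilon>0$ such that every enclosing $\varepsilon$-oval $\gamma$ meets a ball $\frac12B_i$ with $e_i+\beta_i\ge\varepsilon$ and $\rho_i\le C|\gamma|$.
\end{proposition}
\begin{proof}
If $y\in\bS\cap\frac12B_i$ and $\rho(y)$ is small, then by Proposition~\ref{prop:labels} the point $p_i$ lies on the sphere and $|p_i-y|\le C_1\rho(y)$, with $C_1$ universal. We fix $L=2C_1+2$.

Let $x$ and $w$ be the centre and the radius of the disc given by Proposition~\ref{prop:fat}. Choose $y\in\gamma$ that minimizes $\rho(y)+|y-x|/(2L)$. Comparison with $y_0$ gives $\rho(y)\le Cw$ and $|y-x|\le Cw$. The minimizing property and Lemma~\ref{lem:oval}(a) give
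\begin{equation}\label{eq:comparable}
\rho(y)/2\le\rho\le C\rho(y)\qquad\text{on }\ \gamma\cap\{|\cdot-y|\le L\rho(y)\}.
\end{equation}
For small $\varepsilon$, Lemma~\ref{lem:oval}(b) shows that $D_\gamma$ contains a disc of radius $c\rho(y)$ whose centre is within $C\rho(y)$ of $y$.

Every ball $\frac12B_i$ that meets the part of $\gamma$ in \eqref{eq:comparable} has $\rho_i\le Cw\le C|\gamma|$. Suppose that, along a sequence with $\varepsilon\to0$, all these balls have $e_i+\beta_i<\varepsilon$. Translate $y$ to the origin and rescale by $1/\rho(y)$. Since $\rho(y)\le C\varepsilon$, the ambient balls converge to $\{x_3\ge0\}$. The caps converge to a convex set $\Omega\subset\{x_3=0\}$ with nonempty interior, and $0\in\partial\Omega$ by Lemma~\ref{lem:oval}(c). For a ball $\frac12B_i$ containing $y$, the points $p_i$ converge to some $p\in\{x_3=0\}$ with $|p|\le C_1$.

Let $q$ minimize the distance to $p$ on the component of $\partial\Omega\cap\{|\cdot-p|<|p|+1\}$ through the origin. Take a fine finite subdivision of the arc from $0$ to $q$, and approximate its points by points of $\gamma$. By \eqref{eq:comparable} and Lemma~\ref{lem:oval}(a), consecutive points lie in balls $\frac12B_i$ and $\frac12B_j$ with $i\sim j$. Since $\beta_i\to0$ for all these balls, their points $p_i$ all converge to $p$. From now on $B_i$ denotes the last ball of the chain.

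For a small fixed $t>0$, let $\Sigma'$ be the union of the components of $\Sigma\cap\{|\cdot-q|<t\}$ that meet $\gamma$. By Lemmas~\ref{lem:oval}(a) and~\ref{lem:chord} we have $\Sigma'\subset B_i$. So the area and the free boundary length of $\Sigma'$ are bounded, by Lemmas~\ref{lem:fiala} and~\ref{lem:integral}. By Allard's compactness theorem \cite{All72}, $\Sigma'$ converges in $\{|\cdot-q|<t\}$ to an integral varifold $V$. The length measures of the free boundaries converge to a measure $\mu$ on $\{x_3=0\}$. For compactly supported vector fields $Y$ we have
\begin{equation}\label{eq:limit}
\delta V(Y)=-\int Y_3\,d\mu,\qquad\mu\ge c\,ds|_{\partial\Omega},
\end{equation}
where the inequality is Lemma~\ref{lem:oval}(c). In particular $V\ne0$. Since $e_i\to0$, formula \eqref{eq:fp} shows that $x-p$ is tangent to $V$ almost everywhere.

Suppose first that $q=p$. Let $\zeta(|x-p|)$ be a nonincreasing cutoff function with $\zeta=1$ near $p$ and $\zeta'<0$ on an annulus where $V$ has positive mass. Since $p_i$ lies on the sphere, $f_{p_i}$ equals $2\log|x-p_i|$ up to a constant. The boundary term given by \eqref{eq:fp} is nonnegative, so
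\[
e_i\ge\int_{\Sigma'}\zeta\Delta f_{p_i}\ge-\int_{\Sigma'}\nabla\zeta\cdot\nabla f_{p_i}\longrightarrow2\int\frac{|\zeta'|}{|x-p|}\,d\|V\|>0 .
\]
This contradicts $e_i\to0$.

Hence $q\neq p$. Testing \eqref{eq:limit} with $Y=\psi\,(x-p)$ gives
\[
\int\big(2\psi+(x-p)\cdot D\psi\big)\,d\|V\|=0
\]
for all test functions $\psi$. So near $q$ the measure $\|V\|$ is invariant under the dilations with centre $p$, with the scaling of area. A rectifiable varifold is determined by its weight, so $V$ is invariant as well. By \eqref{eq:limit}, $\mu$ is then invariant with the scaling of length. In polar coordinates around $p$, this means that near $q$ it is the product of $dr$ with a measure on the set of directions. Thus $\mu$ vanishes on every Borel set near $q$ that meets each ray from $p$ in finitely many points.

A line through $p$ meets $\partial\Omega$ in at most two points, unless it contains a segment of $\partial\Omega$. At most two lines do so, since such a line supports $\Omega$. By \eqref{eq:limit}, almost all of $\partial\Omega$ near $q$ lies on these lines. Hence a neighbourhood of $q$ in $\partial\Omega$ is a segment of the line through $p$ and $q$. This segment contains points closer to $p$ than $q$, contrary to the choice of $q$.
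\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rmk:tree} it suffices to count the enclosing curves. Fix $\varepsilon$ as in Proposition~\ref{prop:charge}. At most $C(g+1)$ curves are not $\varepsilon$-ovals. To each enclosing $\varepsilon$-oval $\gamma$ we assign a ball $B_i$ given by that proposition. By Proposition~\ref{prop:excess}, at most $C(g+1)$ balls are used.

The curve $\gamma$ either lies in $B_i$ or crosses $B_i\setminus\frac12B_i$. In both cases $|\gamma\cap B_i|\ge c\rho_i$. On the other hand, $|\bS\cap B_i|\le C\rho_i$ by Lemma~\ref{lem:integral}. So each ball is assigned to at most $C$ curves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
The internal vertices of a tree span a subtree, so (i) follows from Theorem~\ref{thm:main}. A tree with $b\ge2$ edges and $k$ internal vertices is determined by this subtree and by the distribution of its $b+1-k$ leaves. Hence there are at most $4^k\binom{b}{k-1}$ such trees. Summing over $k\le C(g+1)$ and applying \cite[Theorem~1.1]{CF24}, we obtain (ii).

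If $c$ is small, the sum over $k\le C(cb+1)$ is at most $(3/2)^b$ for large $b$. By Cayley's formula there are at least $(b+1)^{b-1}/(b+1)!$ isomorphism classes of trees with $b$ edges, and this exceeds $2^b$ for large $b$. This proves (iii).
\end{proof}

\end{document}
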